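\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of a weighted gradient estimate]{A short proof of the $W^{1,p}$ estimate for singular-degenerate equations with solution-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Phan proved a global weighted $W^{1,p}$ estimate for BMO solutions of the conormal problem for $\diver(\mu A(x,u,\nabla u))=\diver(\mu F)$, where $\mu=\operatorname{dist}(\cdot,\partial\Omega)^\alpha$ near the boundary and $\alpha>-1$. We give a short proof. On each Calder\'on--Zygmund stopping ball, either $\nabla u$ is negligible or $u$ is nearly constant, so one comparison per ball suffices. The only regularity theorem we quote is the interior De Giorgi--Nash--Moser theorem for linear equations with a Muckenhoupt weight. The proof also shows that the smallness required of the coefficients and the boundary does not depend on the BMO bound for $u$.
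\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_r(x)=\Omega\cap B_r(x)$. Let $\alpha>-1$ and $r_0>0$. Let $\mu$ be positive and continuous in $\Omega$, with $\mu=d^\alpha$ where $d\le r_0$ and $\mu=1$ where $d>2r_0$. We write $d\mu=\mu\,dx$ and $u_E=\fint_Eu\,d\mu$.

Call a vector field $a(x,\xi)$, measurable in $x$, \emph{$\Lambda$-elliptic} if $a(x,0)=0$ and
\[
|a(x,\xi)-a(x,\zeta)|\le\Lambda|\xi-\zeta|,\qquad
(a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta)\ge\Lambda^{-1}|\xi-\zeta|^2 .
\]
Let $\mathbb K\subset\R$ be an open interval and $A:\Omega\times\overline{\mathbb K}\times\R^n\to\R^n$. We consider functions $u\in W^{1,2}(\Omega,\mu)$ with values in $\overline{\mathbb K}$ such that
\begin{equation}\label{eq}
\int_\Omega\bigl(A(x,u,\nabla u)-F\bigr)\cdot\nabla\varphi\,d\mu=0
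\qquad\text{for all }\varphi\in C^\infty(\overline\Omega).
\end{equation}
The hypotheses are as follows, with $R_0,\rho_0\in(0,1)$ and $M>0$.

\begin{itemize}
\item[(H1)] $A(\cdot,c,\cdot)$ is $\Lambda$-elliptic for each $c\in\overline{\mathbb K}$, and
\[
|A(x,c,\xi)-A(x,c',\xi)|\le\sigma(|c-c'|)\,|\xi|,
\]
where $\sigma\ge0$ is concave and nondecreasing with $\sigma(0+)=0$.
\item[(H2)] For $x\in\Omega$ and $r<R_0$ we have $\fint_{\Omega_r(x)}\vartheta_{r,x}\,d\mu\le\delta$, where
\[
\vartheta_{r,x}(z)=\sup_{c\in\overline{\mathbb K},\ \xi\ne0}\frac1{|\xi|}\Bigl|A(z,c,\xi)-\fint_{\Omega_r(x)}A(\cdot,c,\xi)\,d\mu\Bigr| .
\]
\item[(H3)] Each point of $\partial\Omega$ is the origin of orthonormal coordinates in which, for some $\delta$-Lipschitz $\gamma:\R^{n-1}\to\R$ with $\gamma(0)=0$,
\[
\{|z'|<\rho_0,\ 0<z_n-\gamma(z')<\rho_0\}\subset\Omega,\qquad
\{|z'|<\rho_0,\ z_n=\gamma(z')\}\subset\partial\Omega .
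\]
\item[(H4)] For $x\in\Omega$ and $r<R_0$ we have $\fint_{\Omega_r(x)}|u-u_{\Omega_r(x)}|\,d\mu\le M$.
\end{itemize}

By the \emph{data} we mean $n,\alpha,\Lambda,p,\sigma,M,R_0,\rho_0,r_0,\Omega$, together with positive upper and lower bounds and a modulus of continuity for $\mu$ on $\{d>\min(r_0,\rho_0)/32\}$.

\begin{theorem}\label{main}
Let $\Lambda\ge1$, $\alpha>-1$ and $2\le p<\infty$. There is $\delta=\delta(n,\alpha,\Lambda,p)>0$ with the following property. If \eqref{eq} and \textup{(H1)--(H4)} hold and $F\in L^p(\Omega,\mu)^n$, then $u\in W^{1,p}(\Omega,\mu)$ and
\[
\|u-u_\Omega\|_{W^{1,p}(\Omega,\mu)}\le C\|F\|_{L^p(\Omega,\mu)},
\]
where $C$ depends only on the data.
\end{theorem}

The main theorem of Le and Phan \cite[Theorem 1.5]{LP} is the case $\sigma(s)=\Lambda s$, with $\delta$ allowed to depend also on $M$.\footnote{In \cite{LP} the Lipschitz bound in $\xi$ is written as $|D_\xi A|\le\Lambda$ for $\xi\ne0$. For $n\ge2$ this gives our bound away from $\xi=0$, and monotonicity forces the limit at $\xi=0$ to be $0$. For $n=1$ the bound is not needed: \eqref{eq} says that $A(x,u,u')=F$, so $|u'|\le\Lambda|F|$, and Lemma \ref{global} gives the theorem.}

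\subsection*{Previous work}
The perturbative approach to such estimates is due to Caffarelli and Peral \cite{CP}. For $\mu\equiv1$, dependence on $u$ was treated by Nguyen and Phan \cite{NP} and by Byun, Palagachev and Shin \cite{BPS} for bounded solutions, and by Phan \cite{P} for BMO solutions. Dong, Phan and Sire \cite{DPS} treated all $\alpha>-1$ when $A$ does not depend on $u$.

To our knowledge, the only previous proof of the combined result is that of \cite{LP}. It develops weighted Sobolev--Poincar\'e inequalities, embeds the equation in a family with a scaling parameter, and approximates $u$ in three successive steps. These steps use H\"older estimates, Gehring's lemma and the John--Nirenberg inequality. The third step is quoted from \cite{DPS}, the interior $L^p$ estimate is quoted from \cite{P}, and the level-set argument is omitted as standard.

\subsection*{What is new}
Our proof rests on three simplifications.

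\emph{1. The dependence on $u$ costs one inequality.} Consider a stopping ball of radius $r$ at level $t$, and fix a small $\tau>0$. If $rt\le\tau$, Poincar\'e's inequality shows that $u$ is nearly constant, and we freeze $x$ and $u$ together. If $rt>\tau$, the decay estimate of Lemma \ref{decay} shows that $\nabla u$ is small compared with $t$, and nothing needs to be frozen. A split according to the size of $rt$ already occurs in \cite{BPS,LP}. There the case of large $rt$ rests on Caccioppoli's inequality, which forces the threshold to be large and leaves the main difficulty in the other case. Using H\"older decay instead makes the threshold as small as we like.

\emph{2. Freezing needs no higher integrability.} A pigeonhole choice of the radius replaces Gehring's lemma (Lemma \ref{freeze}).

\emph{3. Weights outside $A_2$ need no new theory.} Writing $x_n=|y|$ with $y\in\R^k$ and $k$ large turns the conormal problem into an interior problem with an $A_1$ weight (Lemma \ref{tools}). The substitution is the classical one of axially symmetric potential theory. See \cite[Section 2]{CFV}, where it transfers regularity in the opposite direction.

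We use no result of \cite{BPS,DPS,LP,NP,P}, and we quote no $L^p$ gradient estimate. Two known arguments are adapted and proved in full: the flux argument of \cite{DPS}, in Lemma \ref{lip}, and the stopping-time argument of Acerbi and Mingione \cite{AM}, at the end.

\subsection*{Quoted results}
Besides textbook real analysis and the Minty--Browder theorem, we use three classical facts. Here $w$ is a Muckenhoupt $A_1$ weight on a Euclidean space, the $\mathcal B_r$ are concentric balls, and averages are weighted by $w$. The constants depend only on the dimension, the $A_1$ constant, and $q$ or $\lambda$.

\begin{itemize}
\item[(C1)] If $1<q<\infty$ and $U\in W^{1,1}(\mathcal B_r)$, then $\inf_c\fint_{\mathcal B_r}|U-c|^q\le Cr^q\fint_{\mathcal B_r}|\nabla U|^q$. See \cite{FKS} and \cite[Chapter 15]{HKM}.
\item[(C2)] The mollifications of a function in $L^2(w)$ converge to it in $L^2(w)$. See \cite{K}.
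\item[(C3)] Let $\mathsf a$ be a measurable symmetric matrix with eigenvalues in $[\lambda^{-1},\lambda]$. There is $\beta\in(0,1)$ such that every weak solution $U\in W^{1,2}(\mathcal B_r,w)$ of $\diver(w\,\mathsf a\nabla U)=0$ satisfies
\[
\sup_{\mathcal B_{r/2}}|U|+(r/\rho)^\beta\osc_{\mathcal B_\rho}U\le C\fint_{\mathcal B_r}|U|\qquad(0<\rho\le r/2).
\]
See \cite{FKS} and \cite[Chapters 3 and 6]{HKM}.
\end{itemize}

\section{The weighted half-space}\label{half}

Until the final proof of Theorem \ref{main}, and unless stated otherwise, $C$ and the constants in $\simeq$ depend only on $n,\alpha,\Lambda$. A letter subscript indicates further dependence. Suprema of functions are essential suprema.

In Sections \ref{half} and \ref{three}, $d\omega=z_n^\alpha\,dz$ on $\{z_n>0\}$. We fix any centre $x$ with $x_n>0$ and write
\[
B_r=B_r(x),\quad B_r^+=B_r\cap\{z_n>0\},\quad
(f)_r=\fint_{B_r^+}f\,d\omega,\quad [f]_r=\Bigl(\fint_{B_r^+}|f|^2\,d\omega\Bigr)^{1/2}.
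\]
Since $\alpha>-1$, direct integration gives
\begin{equation}\label{vol}
\omega(B_r^+)\simeq r^n(x_n+r)^\alpha .
\end{equation}
In particular $\omega$ is doubling.

A \emph{test function} is the restriction to $B_r^+$ of a function in $C_c^\infty(B_r)$. Let $W_0(B_r^+)$ be the closure of the test functions in $W^{1,2}(B_r^+,\omega)$. For a $\Lambda$-elliptic field $a$ and $F\in L^2(B_r^+,\omega)^n$, we say that $u\in W^{1,2}(B_r^+,\omega)$ \emph{solves $(a,F)$ in $B_r^+$} if
\[
\int_{B_r^+}(a(z,\nabla u)-F)\cdot\nabla\varphi\,d\omega=0\qquad\text{for all }\varphi\in W_0(B_r^+).
\]

\begin{lemma}\label{tools}
\textup{(a)} If $2\le q<\infty$ and $f\in W^{1,2}(B_{2r}^+,\omega)$, then
\[
\fint_{B_r^+}|f-(f)_r|^q\,d\omega\le C_qr^q\fint_{B_{2r}^+}|\nabla f|^q\,d\omega .
\]
\textup{(b)} If $f\in W^{1,2}(B_r^+,\omega)$ vanishes outside $B_{r/2}^+$, then $f\in W_0(B_r^+)$.

\noindent\textup{(c)} There is $\beta=\beta(n,\alpha,\Lambda)\in(0,1)$ such that, if $h$ solves $(a,0)$ in $B_r^+$, then
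\[
\sup_{B_{r/8}^+}|h|+(r/\rho)^\beta\rho\,[\nabla h]_\rho\le C\fint_{B_r^+}|h|\,d\omega\qquad(0<\rho\le r/8).
\]
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $k\ge\max(2,\alpha+1)$. On $\R^{n-1}\times\R^k$ put
\[
\pi(z',y)=(z',|y|),\qquad w(z',y)=|y|^{\alpha+1-k}.
\]
The exponent lies in $(-k,0]$, so $w\in A_1$. In the coordinates $Z=(z',z_n\nu)$ with $z_n>0$ and $\nu\in S^{k-1}$, we have $w\,dZ=d\omega(z)\,d\nu$.

Fix $e\in S^{k-1}$ and centre the balls $\mathcal B_r$ at $X=(x',x_ne)$. Then $|Z-X|\ge|z-x|$, and $|Z-X|$ differs from $x_n|\nu-e|$ by at most $|z-x|$. With $\Sigma_r=\{\nu:x_n|\nu-e|<r\}$ this gives, up to a null set,
\[
B_{r/2}^+\times\Sigma_{r/2}\subset\mathcal B_r\subset B_r^+\times\Sigma_{2r}.
\]
Since $\omega$ and $d\nu$ are doubling, these three sets have comparable measures. Hence
\begin{equation}\label{lift}
C^{-1}\fint_{B_{r/2}^+}f\,d\omega\le\fint_{\mathcal B_r}f\circ\pi\le C\fint_{B_r^+}f\,d\omega\qquad(f\ge0).
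\end{equation}

Let $f\in W^{1,2}(B_r^+,\omega)$. Off $\{y=0\}$ we have $\nabla(f\circ\pi)=(\nabla'f,\nu\,\partial_nf)$, which has length $|\nabla f|$. Both $f\circ\pi$ and this gradient lie in $L^2(\pi^{-1}(B_r),w)$, and hence in unweighted $L^2$, because $w$ is bounded below there. As $k\ge2$, almost every line parallel to a coordinate axis misses $\{y=0\}$. So $f\circ\pi$ is weakly differentiable on all of $\pi^{-1}(B_r)$.

Now (a) follows from (C1) on $\mathcal B_{2r}$ and \eqref{lift}. For (b), mollify $f\circ\pi$ with radial kernels. The results $U_j$ are radial in $y$, so $U_j=f_j\circ\pi$ with $f_j(z)=U_j(z',z_ne)$. For large $j$ the $f_j$ are test functions, and they converge to $f$ by (C2).

For (c), put $U=h\circ\pi$ and $J=(a',\nu a_n)$, where $(a',a_n)=a(z,\nabla h)$. If $\Phi\in C_c^\infty(\mathcal B_r)$, each $\varphi_\nu(z)=\Phi(z',z_n\nu)$ is a test function on $B_r^+$. Therefore
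\[
\int J\cdot\nabla\Phi\,w\,dZ=\int_{S^{k-1}}\int_{B_r^+}a(z,\nabla h)\cdot\nabla\varphi_\nu\,d\omega\,d\nu=0 .
\]
Also $|J|\le\Lambda|\nabla U|$ and $J\cdot\nabla U\ge\Lambda^{-1}|\nabla U|^2$. As in the BFGS update formula, put
\[
\mathsf a=I-\frac{\nabla U\otimes\nabla U}{|\nabla U|^2}+\frac{J\otimes J}{J\cdot\nabla U},
\]
with $\mathsf a=I$ where $\nabla U=0$. Then $\mathsf a\nabla U=J$, and $\mathsf a$ is symmetric and positive definite. It depends continuously on $(\nabla U,J)/|\nabla U|$, which ranges in a fixed compact set, so its eigenvalues lie in $[C^{-1},C]$. Thus (C3) applies to $U$ and bounds $\sup_{B_{r/8}^+}|h|$. By \eqref{lift} and Caccioppoli's inequality for $U$,
\[
\rho\,[\nabla h]_\rho\le C\rho\Bigl(\fint_{\mathcal B_{2\rho}}|\nabla U|^2\Bigr)^{1/2}\le C\osc_{\mathcal B_{4\rho}}U,
\]
and (C3) bounds this term too.
\end{proof}

A function $\varphi\in W_0(B_r^+)$, extended by zero, vanishes on $B_{r/2}(x+\frac32re_n)$. This ball carries a fixed fraction of $\omega(B_{2r}^+)$. So (a), applied on $B_{2r}^+$, gives
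\begin{equation}\label{fried}
[\varphi]_r\le Cr[\nabla\varphi]_r .
\end{equation}
By \eqref{fried} and the Minty--Browder theorem, for every $u\in W^{1,2}(B_r^+,\omega)$ and every $\Lambda$-elliptic $a$ there is a solution of $(a,0)$ in $u+W_0(B_r^+)$.

\section{Three local estimates}\label{three}

The first estimate will handle the dependence on $u$.

\begin{lemma}[Decay]\label{decay}
If $K\ge8$ and $u$ solves $(a,F)$ in $B_{Kr}^+$, then for every $c\in\R$,
\[
[\nabla u]_r\le\frac{C}{K^\beta r}\fint_{B_{Kr}^+}|u-c|\,d\omega+C_K[F]_{Kr}.
\]
\end{lemma}

\begin{proof}
Let $h\in u+W_0(B_{Kr}^+)$ solve $(a,0)$. Testing both equations with $u-h$ gives $[\nabla(u-h)]_{Kr}\le\Lambda[F]_{Kr}$. Hence $[\nabla(u-h)]_r\le C_K[F]_{Kr}$ by doubling, and $[u-h]_{Kr}\le CKr[F]_{Kr}$ by \eqref{fried}. Lemma \ref{tools}(c), applied to $h-c$, gives
\[
[\nabla h]_r\le\frac{C}{K^\beta r}\Bigl(\fint_{B_{Kr}^+}|u-c|\,d\omega+[u-h]_{Kr}\Bigr).
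\]
Add the bounds for $\nabla h$ and $\nabla(u-h)$.
\end{proof}

\begin{lemma}[Lipschitz bound]\label{lip}
Let $b=b(\xi)$ be $\Lambda$-elliptic and let $v$ solve $(b,0)$ in $B_r^+$. If the centre $x$ is a Lebesgue point of $\nabla v$, then $|\nabla v(x)|\le C[\nabla v]_r$.
\end{lemma}

\begin{proof}
Put $E=[\nabla v]_r$. Let $i<n$ and $0<s<r/2$. Since $\omega$ is invariant under translation by $se_i$, the quotient $v_s=(v(\cdot+se_i)-v)/s$ satisfies $[v_s]_{r/2}\le CE$. It solves $(a_s,0)$ in $B_{r/2}^+$ for the $\Lambda$-elliptic field
\[
a_s(z,\xi)=\bigl(b(\nabla v(z)+s\xi)-b(\nabla v(z))\bigr)/s .
\]
By Lemma \ref{tools}(c),
\begin{equation}\label{tang}
\sup_{B_{r/16}^+}|v_s|\le CE,\qquad \rho\,[\nabla v_s]_\rho\le C(\rho/r)^\beta E\quad(\rho\le r/16).
\end{equation}
Letting $s\to0$ gives $|\nabla'v(x)|\le CE$. Monotonicity at $\xi$ and $(\xi',0)$ gives $|\xi_n|\le\Lambda|b_n(\xi)|+\Lambda^2|\xi'|$. So it remains to show that $|b_n(\nabla v(x))|\le CE$.

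Let $P=z_n^\alpha\,b(\nabla v)$, extended by zero to $z_n\le0$. The equation says that $\diver P=0$ in the full ball $B_r$. The difference quotients of $b(\nabla v)$ in the direction $e_i$ are bounded by $\Lambda|\nabla v_s|$. By \eqref{tang} and weak compactness in $L^2(\omega)$, the derivatives $\partial_iP$, $i<n$, are integrable on $B_{r/16}$, and
\[
\rho\int_{B_\rho}|\partial_iP|\,dz\le C(\rho/r)^\beta E\,\omega(B_\rho^+)\qquad(\rho\le r/16).
\]
The same bound holds for $\partial_nP_n=-\sum_{i<n}\partial_iP_i$. Put $\rho_*=\min(r/16,2x_n)$. For $\rho\le\rho_*$ we have $\omega(B_\rho^+)\simeq\rho^nx_n^\alpha$ by \eqref{vol}. So the unweighted Poincar\'e inequality gives
\begin{equation}\label{camp}
\fint_{B_\rho}|P_n-m_\rho|\,dz\le C(\rho/r)^\beta x_n^\alpha E\quad(\rho\le\rho_*),\qquad\text{where } m_\rho=\fint_{B_\rho}P_n\,dz .
\end{equation}
Summing over $\rho=2^{-j}\rho_*$ yields $|P_n(x)-m_{\rho_*}|\le Cx_n^\alpha E$.

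If $\rho_*=r/16$, then $|m_{\rho_*}|\le Cx_n^\alpha[\nabla v]_{\rho_*}\le Cx_n^\alpha E$. If $\rho_*=2x_n$, then $P_n$ vanishes on a fixed fraction of $B_{\rho_*}$, and \eqref{camp} gives the same bound for $m_{\rho_*}$. Thus $|P_n(x)|\le Cx_n^\alpha E$, as required.
\end{proof}

\begin{lemma}[Freezing]\label{freeze}
There is $N_0=N_0(n,\alpha,\Lambda)\ge1$, and for each $\eps>0$ there is $\eta=\eta(n,\alpha,\Lambda,\eps)>0$, such that the following holds. Let $u$ solve $(a,F)$ in $B_{3r}^+$. Let $b=b(\xi)$ be $\Lambda$-elliptic, with $|a(z,\xi)-b(\xi)|\le\theta(z)|\xi|$. If $t>0$ and
\[
(\theta)_{3r}\le\eta,\qquad[\nabla u]_{3r}\le t,\qquad[F]_{3r}\le\eta t,
\]
then
\[
\int_{B_r^+\cap\{|\nabla u|>N_0t\}}|\nabla u|^2\,d\omega\le\eps t^2\omega(B_r^+).
\]
\end{lemma}

\begin{proof}
We may assume $\theta\le2\Lambda$. Split $B_{3r}^+\setminus B_{2r}^+$ into $j$ concentric shells of width $r/j$. On one of them, say $B_s^+\setminus B_{s-r/j}^+$, the integral of $|\nabla u|^2$ is at most $t^2\omega(B_{3r}^+)/j$.

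Let $v\in u+W_0(B_s^+)$ solve $(b,0)$. Testing with $v-u$ gives $[\nabla v]_s\le\Lambda^2[\nabla u]_s\le Ct$. Apply Lemma \ref{lip} on balls of radii $r$ and $r/j$ contained in $B_s$, and use doubling. For a suitable $N_0$ independent of $j$, this gives
\[
|\nabla v|\le\tfrac12N_0t\ \text{ a.e. in }B_r^+,\qquad|\nabla v|\le C_jt\ \text{ a.e. in }B_{s-r/j}^+ .
\]
Both $a$ and $b$ are monotone. Adding and subtracting either $a(z,\zeta)$ or $b(\xi)$ therefore shows that
\[
(a(z,\xi)-b(\zeta))\cdot(\xi-\zeta)\ge\Lambda^{-1}|\xi-\zeta|^2-\theta(z)\min(|\xi|,|\zeta|)\,|\xi-\zeta| .
\]
Test both equations with $u-v$ and use this inequality. Bounding the minimum by $|\nabla u|$ on the shell and by $|\nabla v|$ inside it, we get
\begin{align*}
\int_{B_s^+}|\nabla(u-v)|^2\,d\omega
&\le2\Lambda^2\int_{B_s^+}\bigl(\theta^2\min(|\nabla u|,|\nabla v|)^2+|F|^2\bigr)\,d\omega\\
&\le C\bigl(j^{-1}+C_j^2\eta+\eta^2\bigr)\,t^2\omega(B_r^+).
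\end{align*}
On $B_r^+\cap\{|\nabla u|>N_0t\}$ we have $|\nabla u|\le2|\nabla(u-v)|$. Choose $j$ large and then $\eta$ small.
\end{proof}

\section{Flattening}

From now on we assume (H3) with $\delta\le\delta_0$, where $\delta_0=\delta_0(\alpha)\le1/2$ is small.

\begin{lemma}\label{chart}
There is $R\in(0,R_0)$, depending only on $\delta$ and the data, with the following property. For each $x\in\Omega$ there are orthonormal coordinates with $x_n>0$, and a map $\Psi(z)=(z',z_n+\gamma(z'))$ with $\gamma$ $\delta$-Lipschitz and $\Psi(x)=x$, such that
\[
\Omega\cap\Psi(B_R)=\Psi(B_R^+),\qquad
\mu(\Psi(z))=\kappa\,m(z)\,z_n^{\alpha'}\quad\text{on }B_R^+ .
\]
Here the balls are centred at $x$, $\kappa>0$ is a constant, $\alpha'\in\{0,\alpha\}$, and $|m-1|\le\delta$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$ and take $\gamma$ from (H3). As $\partial\Omega$ is Lipschitz, $x_0$ has arbitrarily small neighbourhoods $V$ with $V\cap\Omega$ connected. This set misses the graph of $\gamma$ and contains the part of $V$ above it. So $\Omega$ coincides with $\{z_n>\gamma(z')\}$ in some ball $B_{4s}(x_0)$ with $s\le r_0/2$.

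In $\Omega_{2s}(x_0)$, $d$ is the distance to the graph, so $(1+\delta^2)^{-1/2}z_n\le d(\Psi(z))\le z_n$ there. Hence $m=(d(\Psi(z))/z_n)^\alpha$ satisfies $|m-1|\le\delta$ if $\delta_0$ is small. This gives the claim for $x\in\Omega_s(x_0)$ and $R\le s/2$, with $\alpha'=\alpha$ and $\kappa=1$, after a vertical translation that makes $\gamma(x')=0$.

Finitely many of the balls $B_s(x_0)$ cover $\partial\Omega$. The remaining points $x$ form a compact subset of $\Omega$. For these, translate so that $x_n=1$, and take $\gamma=0$, $\alpha'=0$ and $\kappa=\mu(x)$. The claim holds for small $R$ because $\log\mu$ is uniformly continuous near this compact set, with a modulus controlled by the data.
\end{proof}

In such a chart we use Sections \ref{half} and \ref{three} with $d\omega=z_n^{\alpha'}dz$, taking the worse of the constants for the two values of $\alpha'$. The map $\Psi$ preserves volume, and $\Psi$ and $\Psi^{-1}$ are $2$-Lipschitz. So for $s\le R/4$,
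\begin{equation}\label{incl}
\Psi(B_{s/4}^+)\subset\Omega_{s/2}(x)\subset\Psi(B_s^+)\subset\Omega_{2s}(x)\subset\Psi(B_{4s}^+),
\end{equation}
and all these sets have $\mu$-measure $\simeq\kappa\,\omega(B_s^+)$. In particular,
\begin{equation}\label{transfer}
\fint_{B_s^+}f\circ\Psi\,d\omega\le C\fint_{\Omega_{2s}(x)}f\,d\mu\qquad(f\ge0,\ s\le R/4).
\end{equation}
Note also that $\mu$ is comparable to $d^\alpha$ on $\Omega$, with constants depending only on the data.

\begin{lemma}\label{global}
$C^\infty(\overline\Omega)$ is dense in $W^{1,2}(\Omega,\mu)$. Every $f\in W^{1,2}(\Omega,\mu)$ satisfies
$\|f-f_\Omega\|_{L^p(\Omega,\mu)}\le C\|\nabla f\|_{L^p(\Omega,\mu)}$, with $C$ depending only on $\delta$ and the data.
\end{lemma}

\begin{proof}
Cover $\overline\Omega$ by finitely many balls $B_{R/4}(x_i)$ with $x_i\in\Omega$, and put $V_i=\Omega_{R/4}(x_i)$. In the chart at $x_i$ we have $V_i\subset\Psi(B_{R/2}^+)$; in particular $\mu(\Omega)<\infty$. By a partition of unity and Lemma \ref{tools}(b), $f$ is a limit of restrictions of Lipschitz functions on $\R^n$. These are limits of their mollifications, by dominated convergence.

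Lemma \ref{tools}(a) gives constants $c_i$ with $\|f-c_i\|_{L^p(V_i,\mu)}\le C\|\nabla f\|_{L^p(\Omega,\mu)}$. Hence $|c_i-c_j|\le C\|\nabla f\|_{L^p(\Omega,\mu)}$ whenever $V_i$ meets $V_j$, and so for all $i,j$, since $\Omega$ is connected. This bounds $f-c_1$, and therefore $f-f_\Omega$.
\end{proof}

Thus \eqref{eq} holds for all $\varphi\in W^{1,2}(\Omega,\mu)$. Taking $\varphi=u$ gives
\begin{equation}\label{energy}
\|\nabla u\|_{L^2(\Omega,\mu)}\le\Lambda\|F\|_{L^2(\Omega,\mu)} .
\end{equation}

\section{Proof of the theorem}

\begin{proposition}\label{ball}
There is $N=N(n,\alpha,\Lambda)\ge1$ with the following property. For each $\eps>0$ there are $\delta=\delta(n,\alpha,\Lambda,\eps)\in(0,\delta_0]$ and $K,L\ge8$, the last two depending also on $M$ and $\sigma$, such that the following holds under \eqref{eq} and \textup{(H1)--(H4)}. Put $g=\max(|\nabla u|,L|F|)$. If $x\in\Omega$, $0<r\le R/(40K)$, $t>0$ and
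\begin{equation}\label{stop}
\fint_{\Omega_s(x)}g^2\,d\mu\le t^2\qquad\text{for all }s\ge r,
\end{equation}
then
\[
\int_{\Omega_{5r}(x)\cap\{|\nabla u|>Nt\}}|\nabla u|^2\,d\mu\le\eps t^2\mu(\Omega_r(x)).
\]
\end{proposition}

\begin{proof}
Take the chart at $x$ and put $S=(D\Psi)^{-\top}$, so that $|S-I|\le\delta$ in operator norm. Define
\[
\hat u=u\circ\Psi,\qquad
a(z,\xi)=m\,S^\top A(\Psi(z),\hat u(z),S\xi),\qquad
\hat F=m\,S^\top(F\circ\Psi).
\]
Since $(\nabla u)\circ\Psi=S\nabla\hat u$, a change of variables shows that $\hat u$ solves $(a,\hat F)$ in $B_R^+$. The field $a$ is $8\Lambda$-elliptic, so the lemmas apply with $8\Lambda$ in place of $\Lambda$. Moreover,
\begin{equation}\label{close}
|a(z,\xi)-A(\Psi(z),\hat u(z),\xi)|\le C\delta|\xi| .
\end{equation}
Put $\rho=10r$. By \eqref{transfer}, \eqref{stop} and (H4), there is $C_1=C_1(n,\alpha)\ge1$ such that for $\rho\le s\le K\rho$,
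\begin{equation}\label{bounds}
[\nabla\hat u]_s\le C_1t,\qquad[\hat F]_s\le C_1t/L,\qquad
\inf_c\fint_{B_s^+}|\hat u-c|\,d\omega\le C_1M .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
\int_{B_\rho^+\cap\{|\nabla\hat u|>N_0C_1t\}}|\nabla\hat u|^2\,d\omega\le\eps(C_1t)^2\omega(B_\rho^+).
\end{equation}
This suffices. Indeed, $|\nabla u|\circ\Psi\le2|\nabla\hat u|$, and by \eqref{incl} and doubling, $\Omega_{5r}(x)\subset\Psi(B_\rho^+)$ and $\kappa\,\omega(B_\rho^+)\simeq\mu(\Omega_r(x))$. So \eqref{goal} gives the claim with $N=2N_0C_1$ and with $C\eps$ in place of $\eps$, and we may rename $\eps$.

Let $\eta$ be given by Lemma \ref{freeze}. We distinguish two cases, using a threshold $\tau>0$ that is chosen in the first.

\smallskip
\emph{Case 1: $\rho t\le\tau$.} Put $c=(\hat u)_{3\rho}\in\overline{\mathbb K}$. By Lemma \ref{tools}(a) and \eqref{bounds},
\[
\fint_{B_{3\rho}^+}|\hat u-c|\,d\omega\le C\rho t\le C\tau .
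\]
The field $b(\xi)=\fint_{\Omega_{6\rho}(x)}A(\cdot,c,\xi)\,d\mu$ is $\Lambda$-elliptic. By \eqref{close} and (H1), $|a(z,\xi)-b(\xi)|\le\theta(z)|\xi|$ with
\[
\theta=C\delta+\sigma(|\hat u-c|)+\vartheta_{6\rho,x}\circ\Psi .
\]
Jensen's inequality, \eqref{transfer} and (H2) give $(\theta)_{3\rho}\le C\delta+\sigma(C\tau)$. Choose $\delta$ and $\tau$ so that each of these two terms is at most $\eta/2$, and require $L\ge1/\eta$. Then Lemma \ref{freeze}, with $C_1t$ in place of $t$, gives \eqref{goal}.

\smallskip
\emph{Case 2: $\rho t>\tau$.} By Lemma \ref{decay} and \eqref{bounds},
\[
[\nabla\hat u]_\rho\le\frac{CM}{K^\beta\rho}+\frac{C_Kt}{L}
\le\Bigl(\frac{CM}{K^\beta\tau}+\frac{C_K}{L}\Bigr)t .
\]
Choose $K$, and then $L\ge1/\eta$, so large that the bracket is at most $\sqrt\eps$. Then \eqref{goal} holds even with the integral taken over all of $B_\rho^+$.

\smallskip
The constants were chosen in the order $N$, $\eta$, $(\delta,\tau)$, $K$, $L$. Only $K$ and $L$ depend on $M$, and only $\tau$, $K$ and $L$ depend on $\sigma$.
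\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{global} it suffices to bound $\|\nabla u\|_{L^p(\Omega,\mu)}$. For $p=2$ this is \eqref{energy}. Let $p>2$, and apply Proposition \ref{ball} with $\eps=2^{-p}N^{2-p}$. This fixes $\delta=\delta(n,\alpha,\Lambda,p)$. From now on $C$ depends on the data. Put
\[
r_1=\frac{R}{40K},\qquad
\phi(t)=\int_{\{g>t\}}g^2\,d\mu,\qquad
t_0^2=\frac{\phi(0)}{\inf_{x\in\Omega}\mu(\Omega_{r_1}(x))} .
\]
The infimum is at least $C^{-1}$, because $x\mapsto\int_{\Omega_{r_1}(x)}d^\alpha\,dz$ is positive and continuous on $\overline\Omega$.

Let $t>t_0$. For almost every $x$ with $g(x)>t$, the continuous function $s\mapsto\fint_{\Omega_s(x)}g^2\,d\mu$ exceeds $t^2$ for small $s$ and is less than $t^2$ for $s\ge r_1$. Let $r(x)<r_1$ be the largest radius at which it equals $t^2$. Then \eqref{stop} holds with $r=r(x)$. By Vitali's covering lemma there are countably many disjoint sets $E_i=\Omega_{r(x_i)}(x_i)$ such that the sets $\Omega_{5r(x_i)}(x_i)$ cover almost all of $\{g>t\}$. Moreover,
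\[
t^2\mu(E_i)=\int_{E_i}g^2\,d\mu\le\int_{E_i\cap\{g>t/2\}}g^2\,d\mu+\tfrac14t^2\mu(E_i),
\]
so $\sum_it^2\mu(E_i)\le2\phi(t/2)$. Summing Proposition \ref{ball} over $i$, we find that the integral of $|\nabla u|^2$ over $\{|\nabla u|>Nt\}$ is at most $2\eps\phi(t/2)$. Since $g=\max(|\nabla u|,L|F|)$, it follows that
\[
\phi(Nt)\le2\eps\,\phi(t/2)+\int_{\{L|F|>t\}}|LF|^2\,d\mu\qquad(t>t_0).
\]
For $t\le t_0$ we use $\phi(Nt)\le\phi(0)$.

Let $I(T)=(p-2)\int_0^Tt^{p-3}\phi(t)\,dt$. This is finite, since $p>2$ and $\phi$ is bounded. By Fubini's theorem it increases to $\int_\Omega g^p\,d\mu$ as $T\to\infty$. Multiply the bounds for $\phi(Nt)$ by $(p-2)t^{p-3}$ and integrate over $(0,T)$:
\[
N^{2-p}I(NT)\le2^{p-1}\eps\,I(T/2)+t_0^{p-2}\phi(0)+L^p\int_\Omega|F|^p\,d\mu .
\]
By the choice of $\eps$, the first term on the right is at most half the left side. Absorb it and let $T\to\infty$. Since $t_0^2\le C\phi(0)$, we obtain
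\[
\int_\Omega|\nabla u|^p\,d\mu\le\int_\Omega g^p\,d\mu\le C\phi(0)^{p/2}+C\int_\Omega|F|^p\,d\mu .
\]
Finally, $\phi(0)\le C\|F\|_{L^2(\Omega,\mu)}^2\le C\|F\|_{L^p(\Omega,\mu)}^2$ by \eqref{energy} and H\"older's inequality.
\end{proof}

\end{document}
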